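\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ep}{\epsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Triangulation and persistence weights: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Triangulated categories, Persistence modules, Triangular weights.}

\begin{abstract}
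  This paper gives a short proof of the theorem of Biran, Cornea and
  Zhang on the triangulation and the persistence weight of the limit
  of a triangulated persistence category. One clause of that theorem
  needs a correction. The weighted octahedral inequality holds up to
  an arbitrarily small error, and without error if the weights
  involved are attained, but an example shows that the error cannot be
  removed in general. Rounding the weight produces triangular weights
  in the literal sense, and the fragmentation pseudo-metrics are not
  affected.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Persistence theory \cite{ZC} records, along with the homology of a
filtered complex, the levels at which classes appear and disappear.
Biran, Cornea and Zhang \cite{BCZ1} combined this idea with
triangulation in the notion of a {\em triangulated persistence
category} (TPC). The morphisms of a TPC $\C$ are indexed by a real
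number, their shift. Those of shift $0$ form a triangulated category
$\C_0$, and letting the shift tend to infinity gives a limit category
$\C_\infty$. The main result of \cite{BCZ1}, Theorem 5.1.2 there,
asserts that $\C_\infty$ is triangulated and that a certain function
$\bar w$ on its exact triangles is a subadditive triangular weight.
This is what allows one to measure distances between objects by means
of cone decompositions.

The proof in \cite{BCZ1} develops a calculus of {\em strict exact
triangles}. It requires left and right approximate inverses, diagrams
that commute up to a shift, and weighted forms of rotation, of
functoriality and of the octahedral axiom. The later treatment in
\cite[Chapter 2]{BCZ2}, the simplest one that we know, identifies
$\C_\infty$ with a Verdier localization of $\C_0$ and keeps this
calculus for the weights. This suggests a question.

\medskip

{\em Can the triangulation and the weight both be read off from
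ordinary exact triangles of $\C_0$?}

\medskip

They can. A strict exact triangle consists of an exact triangle of
$\C_0$, a map $\phi$ with small cone, and an approximate inverse of
$\phi$. The inverse always exists, and its class in $\C_\infty$ is
determined by $\phi$, so it can be discarded. We call what is left a
{\em model}. Working with models, every diagram that we write commutes
on the nose, and the only estimate needed is that the size of the cone
is subadditive under composition. Neither the calculus above nor
Verdier localization is used. The proof relies on no result of
\cite{BCZ1,BCZ2}, only on elementary facts about triangulated
categories.

One clause of the theorem cannot be proved as printed, because it is
false. The weighted octahedral axiom asks for triangles
$\Delta_3,\Delta_4$ with
\[
  \bar w(\Delta_3)+\bar w(\Delta_4)\le \bar w(\Delta_1)+\bar w(\Delta_2).
\]
However, $\bar w$ is an infimum, and the triangles constructed in
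\cite[\S5.3]{BCZ1} depend on chosen representatives of $\Delta_1$ and
$\Delta_2$, whose weights need only approach the infima. Our main
result, Theorem \ref{thm:main}, gives this inequality up to any
$\ep>0$, with $\ep=0$ if the two infima are attained, and it gives all
the other assertions of \cite[Theorem 5.1.2]{BCZ1} unchanged. It also
shows that $\bar w$ is a uniform limit of weights that satisfy the
axioms literally. In \S\ref{sec:ex} we exhibit filtered complexes for
which $\ep=0$ is impossible.

Several ingredients are borrowed. The construction in
\S\ref{subsec:oct} is the part of \cite[Proposition 4.2.8]{BCZ1} that
takes place among exact triangles of $\C_0$. Lemma \ref{lem:iso} is
contained in \cite[Proposition 4.1.5]{BCZ1}. Arguments of the same
kind, and the description \eqref{eq:colim} of the limit category,
appear for Tamarkin's category in the work of Guillermou and Schapira
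\cite{GS}; see \cite{KZ} for stable categories with an $\R$-action.
Checking the axioms by lifting finite diagrams, as in
\S\ref{subsec:pre}, is familiar from the Spanier--Whitehead category
\cite{Ma}. Measuring a morphism by the size of its cone is studied in
general by Bubenik and V\'elez-Marulanda \cite{BV}.

\section{Octahedra and triangular weights}\label{sec:weights}

Let $\D$ be an additive category with an automorphism $T$ and a class
of exact triangles satisfying the axioms TR1, TR2 and TR3. We use
three standard consequences of these axioms
\cite[\S\S1.1--1.2]{Ne}. If two components of a morphism of exact
triangles are invertible, then so is the third (the five lemma). A
morphism is invertible if and only if its cone is zero. Finite direct
sums of exact triangles are exact.

\begin{dfn}\label{def:oct}
  An {\em octahedron} on two exact triangles
  \[
    \Delta_1: A\xrightarrow{u}B\xrightarrow{v}C\xrightarrow{w}TA,
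    \qquad
    \Delta_2: C\xrightarrow{f}D\xrightarrow{g}E\xrightarrow{h}TC
  \]
  is a pair of exact triangles
  \[
    \Delta_3: B\xrightarrow{fv}D\xrightarrow{p}F\xrightarrow{q}TB,
    \qquad
    \Delta_4: TA\xrightarrow{\alpha}F\xrightarrow{\beta}E
    \xrightarrow{\gamma}T^2A
  \]
  such that
  \begin{equation}\label{eq:oct}
    q\alpha=Tu,\quad \beta p=g,\quad h\beta=(Tv)q,\quad
    \gamma=-(Tw)h,\quad \alpha w=-pf.
  \end{equation}
\end{dfn}

\begin{rem}\label{rem:oct}
  (a) By the first four relations, the following diagram commutes,
  apart from its bottom right square, which anti-commutes.
  \[
    \xymatrix{
      A\ar[r]\ar[d]_{u} & 0\ar[r]\ar[d] & TA\ar@{=}[r]\ar[d]^{\alpha}
        & TA\ar[d]^{Tu}\\
      B\ar[r]^{fv}\ar[d]_{v} & D\ar[r]^{p}\ar@{=}[d]
        & F\ar[r]^{q}\ar[d]^{\beta} & TB\ar[d]^{Tv}\\
      C\ar[r]^{f}\ar[d]_{w} & D\ar[r]^{g}\ar[d]
        & E\ar[r]^{h}\ar[d]^{\gamma} & TC\ar[d]^{Tw}\\
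      TA\ar[r] & 0\ar[r] & T^2A\ar@{=}[r] & T^2A}
  \]
  This is the diagram of \cite[Definition 2.0.1]{BCZ1}. The fifth
  relation is not required there. We obtain it at no cost, and the
  example in \S\ref{sec:ex} uses none of the five.

  (b) Axiom TR4 says that an octahedron exists for any
  $\Delta_1,\Delta_2$ and any prescribed exact triangle $\Delta_3$ on
  $fv$. To see this, apply its usual formulation to $v$ and $f$, using
  the triangle $(v,w,-Tu)$ on $v$, and change the signs of the first
  and last maps of the resulting triangle. Since all exact triangles
  on $fv$ are isomorphic, TR4 holds as soon as each pair
  $\Delta_1,\Delta_2$ has one octahedron.
\end{rem}

\begin{dfn}\label{def:weight}
  A {\em triangular weight} on a triangulated category is a function
  $\omega$ from exact triangles to $[0,\infty)$ with two properties.
  \begin{itemize}
  \item[(i)] Each pair $\Delta_1,\Delta_2$ as above has an octahedron
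    with
    \[
      \omega(\Delta_3)+\omega(\Delta_4)\le
      \omega(\Delta_1)+\omega(\Delta_2).
    \]
  \item[(ii)] The function $\omega$ has a minimum $\omega_0$, which it
    takes on all triangles $0\to X\xrightarrow{\id}X\to0$ and their
    rotations. If $B=0$, then $\Delta_3$ in (i) can be chosen to be
    $0\to D\xrightarrow{\id}D\to0$.
  \end{itemize}
  A function $\omega$ is {\em subadditive} if $\omega(X\oplus\Delta)$
  and $\omega(\Delta\oplus X)$ are at most $\omega(\Delta)$. Here
  $X\oplus\Delta$ and $\Delta\oplus X$ are the direct sums of $\Delta$
  and $0\to X\xrightarrow{\id}X\to0$, in the two possible orders.
\end{dfn}

\section{Persistence categories and their limits}

The definitions in this section are those of \cite[\S\S3--4]{BCZ1}.

\subsection{Basic notions}

A {\em persistence category} $\C$ over a field $\mathbf k$ has
morphism spaces $\Mor^r(X,Y)$, $r\in\R$, that form persistence modules
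with structure maps $i_{r,s}$, $r\le s$. Composition is bilinear, adds
the {\em shifts} $r$, and is compatible with the structure maps. The
categories $\C_0$ and $\C_\infty$ have the objects of $\C$, and their
morphism spaces are $\Mor^0(X,Y)$ and $\varinjlim_r\Mor^r(X,Y)$
respectively.

A {\em shift functor} consists of endofunctors $\Sigma^a$, $a\in\R$,
that respect the persistence structure, with $\Sigma^0=\id$ and
$\Sigma^a\Sigma^b=\Sigma^{a+b}$, and of natural isomorphisms
$\eta_{a,b}:\Sigma^a\to\Sigma^b$ of shift $b-a$, with
\[
  \eta_{b,c}\,\eta_{a,b}=\eta_{a,c},\qquad
  \Sigma^c(\eta_{a,b})_X=(\eta_{a,b})_{\Sigma^cX}=(\eta_{a+c,b+c})_X.
\]
For $r\ge0$ put $\eta_r^X=i_{-r,0}((\eta_{r,0})_X):\Sigma^rX\to X$.
These are morphisms of $\C_0$, natural in $X$, and
$\eta_s^X\eta_r^{\Sigma^sX}=\eta^X_{r+s}$. An object $K$ is
{\em $r$-acyclic} if $i_{0,r}(\id_K)=0$ or, equivalently, if
$\eta_r^K=0$.

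\begin{dfn}\label{def:tpc}
  A persistence category with a shift functor is a {\em TPC} if:
  \begin{itemize}
  \item[(i)] $\C_0$ is triangulated, with translation automorphism $T$;
  \item[(ii)] each $\Sigma^a$ is additive, commutes with $T$ and
    preserves exact triangles, and $T\eta_r^X=\eta_r^{TX}$;
  \item[(iii)] the cone of $\eta_r^X$ is $r$-acyclic for all $X$ and
    $r\ge0$.
  \end{itemize}
\end{dfn}

The compatibilities with $T$ in (ii) are those spelled out in
\cite[Remark 4.1.2(b)]{BCZ1}; they make $T$ act on $\C_\infty$. From
now on $\C$ is a TPC, and $0$ denotes a zero object of $\C_0$.

\subsection{\texorpdfstring{$r$}{r}-isomorphisms}

A morphism $\phi:X\to Y$ of $\C_0$ is an {\em $r$-isomorphism} if its
cone is $r$-acyclic. It is then an $r'$-isomorphism for all $r'\ge r$.
Both $r$-acyclic objects and $r$-isomorphisms are preserved by
$\Sigma^a$, by $T^{\pm1}$ and by finite direct sums. A {\em right
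$r$-inverse} of $\phi$ is a morphism $\psi:\Sigma^rY\to X$ of $\C_0$
with $\phi\psi=\eta_r^Y$.

\begin{lem}\label{lem:iso}
  {\rm (i)} Every $r$-isomorphism has a right $r$-inverse.

  {\rm (ii)} The composite of an $r$-isomorphism and an
  $s$-isomorphism is an $(r+s)$-isomorphism.
\end{lem}

\begin{proof}
  (i) Let $X\xrightarrow{\phi}Y\xrightarrow{\pi}K\to TX$ be exact with
  $K$ $r$-acyclic. Then $\pi\eta_r^Y=\eta_r^K\,\Sigma^r\pi=0$, so
  $\eta_r^Y$ factors through $\phi$.

  (ii) By TR4, the cone $L$ of the composite lies in an exact triangle
  $K\xrightarrow{j}L\to K'\to TK$ with $K$ $r$-acyclic and $K'$
  $s$-acyclic. By (i), $\eta_s^L=j\psi$ for some
  $\psi:\Sigma^sL\to K$. Hence
  $\eta_{r+s}^L=j\psi\,\eta_r^{\Sigma^sL}=j\,\eta_r^K\,\Sigma^r\psi=0$.
\end{proof}

\subsection{Forgetting the shifts}

In $\C_\infty$ we identify $\Sigma^aX$ with $X$ by means of
$(\eta_{a,0})_X$. A morphism $f:\Sigma^aX\to\Sigma^bY$ of $\C_0$ then
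determines a morphism of $\C_\infty$,
\[
  \br f=[(\eta_{b,0})_Y\circ f\circ(\eta_{0,a})_X]:X\to Y.
\]
The exponents $a,b$ are regarded as part of the data. The assignment
$f\mapsto\br f$ is linear and respects composition, and
$\br{\Sigma^cf}=\br f$, $\br{\eta_r}=\id$.

Composition with the isomorphisms $\eta_{a,b}$ identifies
$\Mor^s(X,Y)$ with $\Hom_{\C_0}(\Sigma^sX,Y)$ and with
$\Hom_{\C_0}(X,\Sigma^{-s}Y)$, and it turns $i_{s,s+r}$ into
composition with $\eta_r$. Thus $f\mapsto\br f$ induces isomorphisms
\begin{equation}\label{eq:colim}
  \varinjlim_s\Hom_{\C_0}(\Sigma^sX,Y)\cong\Hom_{\C_\infty}(X,Y)
  \cong\varinjlim_s\Hom_{\C_0}(X,\Sigma^{-s}Y).
\end{equation}
In particular, $T$ induces an automorphism of $\C_\infty$ with
$T\br f=\br{Tf}$. The functor $\C_0\to\C_\infty$ is linear and is the
identity on objects, so $\C_\infty$ is additive. An object is zero in
$\C_\infty$ if and only if it is $r$-acyclic for some $r$.

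\section{Triangulation and weights on
  \texorpdfstring{$\C_\infty$}{the limit category}}

\subsection{Exact triangles and the main result}

\begin{dfn}[{\cite[Definition 4.2.1]{BCZ1}}]\label{def:strict}
  A diagram
  $A\xrightarrow{\hat u}B\xrightarrow{\hat v}C
  \xrightarrow{\hat w}\Sigma^{-r}TA$ in $\C_0$ is a {\em strict exact
  triangle of weight $r$} if there are an exact triangle
  $A\xrightarrow{u'}B\xrightarrow{v'}C'\xrightarrow{w'}TA$ in $\C_0$,
  an $r$-isomorphism $\phi:C'\to C$ and a right $r$-inverse $\psi$ of
  $\phi$ such that $\hat u=u'$, $\hat v=\phi v'$ and
  $\Sigma^r\hat w=w'\psi$.
\end{dfn}

\begin{dfn}\label{def:exact}
  Let $\Delta:A\xrightarrow{u}B\xrightarrow{v}C\xrightarrow{w}TA$ be a
  triangle in $\C_\infty$, and let $s,t_1,t_2,t_3\ge0$. A {\em strict
  representative} of $\Delta$ of type $(s;t_1,t_2,t_3)$ is a strict
  exact triangle of weight $r=t_1+t_2+t_3$,
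  \[
    \Sigma^sA\xrightarrow{\hat u}\Sigma^{-t_1}B\xrightarrow{\hat v}
    \Sigma^{-t_1-t_2}C\xrightarrow{\hat w}\Sigma^{s-r}TA,
  \]
  with $\br{\hat u}=u$, $\br{\hat v}=v$ and $\br{\hat w}=w$. The
  triangle $\Delta$ is {\em exact} if it has a strict representative
  with $s=0$. Its {\em weight} $\bar w(\Delta)$ is the infimum of the
  weights of all its strict representatives.
\end{dfn}

This is \cite[Definition 5.1.1]{BCZ1}, with the two successive infima,
over the $t_i$ and over $s$, written as one. For $\delta>0$ we also
let $\bar w_\delta(\Delta)$ be the least element of
$\{0,\delta,2\delta,\dots\}$ that is the weight of a strict
representative of $\Delta$.

\begin{thm}\label{thm:main}
  Let $\C$ be a triangulated persistence category.
  \begin{itemize}
  \item[(i)] With the exact triangles of Definition \ref{def:exact},
    the category $\C_\infty$ is triangulated.
  \item[(ii)] The function $\bar w$ is finite and subadditive on exact
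    triangles. It vanishes on the triangles
    $0\to X\xrightarrow{\id}X\to0$ and their rotations.
  \item[(iii)] Let $\Delta_1,\Delta_2$ be as in Definition
    \ref{def:oct}. For every $\ep>0$ there is an octahedron with
    \[
      \bar w(\Delta_3)=0,\qquad
      \bar w(\Delta_4)\le\bar w(\Delta_1)+\bar w(\Delta_2)+\ep.
    \]
    One may take $\ep=0$ if the infima $\bar w(\Delta_1)$ and
    $\bar w(\Delta_2)$ are attained. If $B=0$, one may take $\ep=0$
    and $\Delta_3:0\to D\xrightarrow{\id}D\to0$.
  \item[(iv)] For every $\delta>0$, the function $\bar w_\delta$ is a
    subadditive triangular weight with minimum $0$, and
    $\bar w\le\bar w_\delta\le\bar w+\delta$.
  \end{itemize}
\end{thm}

The proof occupies the rest of this section.

\subsection{The first three axioms}\label{subsec:pre}

Call a triangle in $\C_\infty$ {\em distinguished} if it is isomorphic
to the image of an exact triangle of $\C_0$. We check that this class
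satisfies TR1--TR3.

\smallskip

{\bf Axiom TR1.} The class is closed under isomorphism and contains
$X\xrightarrow{\id}X\to0\to TX$. By \eqref{eq:colim}, any $u:A\to B$
equals $\br{u'}$ for some $u':\Sigma^sA\to B$ with $s\ge0$. If
$(u',v',w')$ is exact in $\C_0$, then $(u,\br{v'},\br{w'})$ is
distinguished.

\smallskip

{\bf Axiom TR2.} The functor $\C_0\to\C_\infty$ commutes with
rotation in both directions.

\smallskip

{\bf Axiom TR3.} We may assume that the two triangles are the images
of exact triangles $\Theta_i:A_i\xrightarrow{u_i}B_i\to C_i\to TA_i$,
$i=1,2$. Suppose that $y\br{u_1}=\br{u_2}x$. For large $s$ we have
$x=\br{x'}$ and $y=\br{y'}$ with $x':\Sigma^sA_1\to A_2$ and
$y':\Sigma^sB_1\to B_2$. By \eqref{eq:colim}, after increasing $s$ and
composing $x',y'$ with $\eta$, the equality $y'\,\Sigma^su_1=u_2x'$
holds in $\C_0$. There it extends to a morphism of triangles
$(x',y',z'):\Sigma^s\Theta_1\to\Theta_2$, and $(x,y,\br{z'})$ is the
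required morphism.

\smallskip

The facts recalled in \S\ref{sec:weights} now apply to distinguished
triangles. In particular, for a morphism $\phi$ of $\C_0$,
\begin{equation}\label{eq:inv}
  \br\phi\text{ is invertible}\iff
  \phi\text{ is an $r$-isomorphism for some $r$},
\end{equation}
since both sides say that the cone of $\phi$ is zero in $\C_\infty$.

\subsection{Models of exact triangles}

\begin{dfn}\label{def:model}
  An {\em $r$-model} of a triangle
  $\Delta:A\xrightarrow{u}B\xrightarrow{v}C\xrightarrow{w}TA$ in
  $\C_\infty$, with parameters $s\ge0$ and $t\in[0,r]$, consists of an
  exact triangle in $\C_0$ and an $r$-isomorphism,
  \[
    \Sigma^sA\xrightarrow{u'}B\xrightarrow{v'}C'\xrightarrow{w'}
    T\Sigma^sA,\qquad \phi:C'\to\Sigma^{-t}C,
  \]
  such that
  \begin{equation}\label{eq:model}
    u=\br{u'},\qquad v=\br\phi\br{v'},\qquad w\br\phi=\br{w'}.
  \end{equation}
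\end{dfn}

An $r$-model is also an $r'$-model for every $r'\ge r$.

\begin{prop}\label{prop:model}
  A triangle $\Delta$ in $\C_\infty$ has a strict representative of
  weight $r$ if and only if it has an $r$-model. Moreover, $\Delta$ is
  exact if and only if it has a model, if and only if it is
  distinguished.
\end{prop}

\begin{proof}
  In Definition \ref{def:strict} a right $r$-inverse $\psi$ always
  exists, by Lemma \ref{lem:iso}(i), and $\br\psi=\br\phi^{-1}$ by
  \eqref{eq:inv}. Thus $\br{\hat w}=\br{w'}\br\phi^{-1}$ whichever
  $\psi$ is chosen. It follows that $\Delta$ has a strict
  representative of type $(s;t_1,t_2,t_3)$ if and only if there are an
  exact triangle and a $(t_1+t_2+t_3)$-isomorphism
  \[
    \Sigma^sA\xrightarrow{u'}\Sigma^{-t_1}B\xrightarrow{v'}C'
    \xrightarrow{w'}T\Sigma^sA,\qquad
    \phi:C'\to\Sigma^{-t_1-t_2}C,
  \]
  that satisfy \eqref{eq:model}. Applying $\Sigma^{t_1}$ to such data
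  gives a model of the same weight, with parameters $(s+t_1,t_2)$.
  Conversely, an $r$-model with parameters $(s,t)$ is such data for
  the type $(s;0,t,r-t)$. If we apply $\Sigma^{-s}$ to it and view
  $\phi$ as an $(r+s)$-isomorphism, we get such data for the type
  $(0;s,t,r-t)$. This proves the first assertion, and shows that
  $\Delta$ is exact if and only if it has a model.

  If $\Delta$ has a model, then it is distinguished by
  \eqref{eq:inv} and \eqref{eq:model}. Conversely, let $\Delta$ be
  distinguished, and choose $(u',v',w')$ as in the proof of TR1. By
  TR3 and the five lemma there is an isomorphism of triangles
  $(\id_A,\id_B,z)$ from $(u,\br{v'},\br{w'})$ to $\Delta$. By
  \eqref{eq:colim}, $z=\br\phi$ for some $\phi:C'\to\Sigma^{-t}C$ with
  $t\ge0$. By \eqref{eq:inv}, $\phi$ is an $r$-isomorphism for some
  $r\ge t$. This is an $r$-model.
\end{proof}

\subsection{The weighted octahedron}\label{subsec:oct}

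\begin{prop}\label{prop:oct}
  Let $\Delta_1,\Delta_2$ be triangles in $\C_\infty$ as in Definition
  \ref{def:oct}, having an $r_1$-model and an $r_2$-model
  respectively. Then there is an octahedron in which $\Delta_3$ has a
  $0$-model and $\Delta_4$ has an $(r_1+r_2)$-model. If $B=0$, it can
  be chosen to be
  \begin{equation}\label{eq:B0}
    \Delta_3:0\to D\xrightarrow{\id}D\to0,\qquad
    \Delta_4=(-fw^{-1},\,g,\,-(Tw)h).
  \end{equation}
\end{prop}

\begin{proof}
  Let the models have parameters $(s_1,t_1)$ and $(s_2,t_2)$, and put
  $b=s_2+t_1$, $a=s_1+b$. After applying $\Sigma^b$ to the first
  model, we have
  \begin{align*}
    \Theta_1&:\ \Sigma^aA\xrightarrow{u'}\Sigma^bB\xrightarrow{v'}C'
      \xrightarrow{w'}T\Sigma^aA, & \phi&:C'\to\Sigma^{s_2}C,\\
    \Theta_2&:\ \Sigma^{s_2}C\xrightarrow{f'}D\xrightarrow{g'}E'
      \xrightarrow{h'}T\Sigma^{s_2}C, & \chi&:E'\to\Sigma^{-t_2}E,
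  \end{align*}
  where $\phi$ is an $r_1$-isomorphism and $\chi$ an
  $r_2$-isomorphism. Complete $f'\phi$ to an exact triangle of $\C_0$,
  \[
    \Theta:\ C'\xrightarrow{f'\phi}D\xrightarrow{g''}E''
    \xrightarrow{h''}TC'.
  \]
  Axiom TR4 for the composable maps $\phi,f'$ gives a morphism of
  triangles $(\phi,\id_D,\rho):\Theta\to\Theta_2$ such that the cone
  of $\rho$ is the translate of the cone of $\phi$. By Lemma
  \ref{lem:iso}(ii),
  \[
    \theta=\chi\rho:E''\to\Sigma^{-t_2}E
  \]
  is an $(r_1+r_2)$-isomorphism. In $\C_\infty$ we now have
  isomorphisms of triangles
  \begin{equation}\label{eq:transport}
    (\id_A,\id_B,\br\phi):\br{\Theta_1}\to\Delta_1,\qquad
    (\br\phi,\id_D,\br\theta):\br{\Theta}\to\Delta_2.
  \end{equation}

  The triangles $\Theta_1$ and $\Theta$ share the vertex $C'$, so they
  have an octahedron in $\C_0$:
  \begin{align*}
    \Theta_3&:\ \Sigma^bB\xrightarrow{f'\phi v'}D\xrightarrow{p}F
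      \xrightarrow{q}T\Sigma^bB,\\
    \Theta_4&:\ \Sigma^aTA\xrightarrow{\alpha}F\xrightarrow{\beta}E''
      \xrightarrow{\gamma}T\Sigma^aTA.
  \end{align*}
  Define
  \[
    \Delta_3=(fv,\br p,\br q),\qquad
    \Delta_4=(\br\alpha,\ \br\theta\br\beta,\ \br\gamma\br\theta^{-1}).
  \]
  The isomorphisms \eqref{eq:transport} agree on the common vertex.
  They therefore carry the relations \eqref{eq:oct} for
  $(\Theta_1,\Theta,\Theta_3,\Theta_4)$ to the same relations for
  $(\Delta_1,\Delta_2,\Delta_3,\Delta_4)$. By construction,
  $(\Theta_3,\id_F)$ is a $0$-model of $\Delta_3$ with parameters
  $(b,0)$, and $(\Theta_4,\theta)$ is an $(r_1+r_2)$-model of
  $\Delta_4$ with parameters $(a,t_2)$.

  If $B=0$, we may prescribe $\Theta_3$ with $F=D$ and $p=\id_D$. In
  this case $w$ is invertible, and \eqref{eq:oct} forces $\Delta_4$ to
  be the triangle in \eqref{eq:B0}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

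By Proposition \ref{prop:model}, $\bar w(\Delta)$ is the infimum of
the numbers $r$ for which $\Delta$ has an $r$-model, and
$\bar w_\delta(\Delta)$ is the least such multiple of $\delta$.

(i) The exact triangles are the distinguished ones, so TR1--TR3 hold
by \S\ref{subsec:pre}. Axiom TR4 follows from Proposition
\ref{prop:oct} and Remark \ref{rem:oct}(b).

(ii) Every exact triangle has a model, so $\bar w$ is finite. An exact
triangle of $\C_0$ is a $0$-model of its image, with $\phi=\id$. This
applies to $0\to X\to X\to0$ and its rotations. Given an $r$-model of
$\Delta$, add $0\to X\to X\to0$ to its exact triangle and replace
$\phi$ by
\[
  \Sigma^{-t}\eta_t^X\oplus\phi:\ X\oplus C'\to
  \Sigma^{-t}X\oplus\Sigma^{-t}C\cong\Sigma^{-t}(X\oplus C).
\]
This is an $r$-isomorphism by Definition \ref{def:tpc}(iii), because
$t\le r$. We obtain an $r$-model of $X\oplus\Delta$, and in the same
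way one of $\Delta\oplus X$. Hence $\bar w$ is subadditive.

(iii) Apply Proposition \ref{prop:oct} with
$r_i=\bar w(\Delta_i)+\ep/2$, or with $r_i=\bar w(\Delta_i)$ if the
infima are attained. If $B=0$, the octahedron \eqref{eq:B0} does not
depend on the models, so we may let $\ep\to0$.

(iv) There is a multiple of $\delta$ in
$(\bar w(\Delta),\bar w(\Delta)+\delta]$, which gives the bounds. The
arguments in (ii) apply to $\bar w_\delta$ as well. Proposition
\ref{prop:oct} with $r_i=\bar w_\delta(\Delta_i)$ gives the remaining
conditions of Definition \ref{def:weight}, since $r_1+r_2$ is again a
multiple of $\delta$. \qed

\begin{rem}
  The error $\ep$ is harmless for the fragmentation pseudo-metrics of
  \cite[\S2]{BCZ1}. These are defined by infima of total weights of
  finite cone decompositions. For a decomposition with $n$ triangles,
  the totals for $\bar w$ and $\bar w_\delta$ differ by at most
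  $n\delta$. Hence the distance defined by $\bar w$ is the pointwise
  limit, as $\delta\to0$, of those defined by the triangular weights
  $\bar w_\delta$. The triangle inequality and the inequality for
  direct sums pass to this limit.
\end{rem}

\section{An example: the error term is necessary}\label{sec:ex}

This section is not needed for the proof of Theorem \ref{thm:main}.
Let $\C$ be the TPC of filtered cochain complexes over $\mathbf k$
from \cite[\S6.2]{BCZ1}. Its $0$-level is the homotopy category formed
with filtration preserving maps and homotopies, with the usual cones.
We have $(\Sigma^cX)^{\le y}=X^{\le y-c}$, the map $\eta_r$ is induced
by the identity, and $T$ lowers degrees by one. To have a small
category, restrict to the full subcategory generated by the complexes
below under shifts, translations and cones.

\begin{prop}\label{prop:ex}
  There are exact triangles $\Delta_1:A\to B\to C\to TA$ and
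  $\Delta_2:C\to0\to E\to TC$ in $\C_\infty$, both of weight $0$, such
  that any two exact triangles $\Delta_3:B\to0\to F\to TB$ and
  $\Delta_4:TA\to F\to E\to T^2A$ satisfy
  $\bar w(\Delta_3)+\bar w(\Delta_4)>0$.
\end{prop}

We use a simple way of locating bars. Say that $X$ {\em lives on}
$[y,z]$ in degree $j$ if the map $H^j(X^{\le y})\to H^j(X^{\le z})$ is
non-zero. It then lives on every subinterval. If $X\to Y\to Z\to TX$
is exact in $\C_0$ and $y\le m\le z$, the long exact cohomology
sequence shows that, in each degree,
\begin{equation}\label{eq:lives}
  Y\text{ lives on }[y,z]\ \Longrightarrow\
  Z\text{ lives on }[y,m]\ \text{ or }\ X\text{ lives on }[m,z].
\end{equation}
Indeed, take a class of $Y$ that survives from $y$ to $z$. At level
$m$, either its image in $Z$ is non-zero or it comes from $X$. An
$r$-acyclic object lives on no interval of length $r$. Thus, if
$X\to Y$ is an $r$-isomorphism and $z-y\ge r$, then \eqref{eq:lives}
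gives
\begin{equation}\label{eq:lives2}
  \begin{aligned}
    Y\text{ lives on }[y,z]&\ \Longrightarrow\
      X\text{ lives on }[y+r,z],\\
    X\text{ lives on }[y,z]&\ \Longrightarrow\
      Y\text{ lives on }[y,z-r].
  \end{aligned}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
  For $S\subset\R$, let $P(S)$ be the direct sum, over $x\in S$, of
  the complexes with a generator $e_x$ of degree $0$ and level $x$, a
  generator $e'_x$ of degree $-1$ and level $x+1$, and
  $\partial e'_x=e_x$. It has one bar $[x,x+1)$ in degree $0$ for each
  $x\in S$, and it lives precisely on the intervals contained in a
  bar. It is $1$-acyclic, hence zero in $\C_\infty$. Put
  \begin{align*}
    B&=P(\{0\}), &
    TA&=P(\Z\setminus\{0\})\oplus TP(\sqrt2\,\Z),\\
    C&=P(\Z)\oplus TP(\sqrt2\,\Z), &
    E&=TP(\Z)\oplus T^2P(\sqrt2\,\Z+\tfrac12).
  \end{align*}
  All maps between these objects in $\C_\infty$ are zero, so
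  $\Delta_1$ and $\Delta_2$ are determined, and the conditions
  \eqref{eq:model} are automatic for them.

  As $C\cong B\oplus TA$ in $\C_0$, the triangle $\Delta_1$ has a
  $0$-model. Let $r>0$. Since $\sqrt2$ is irrational, there are an
  integer $k\ge0$ and $\sigma\in[0,r]$ with
  $k\in\sqrt2\,\Z+\frac12+\sigma$. Then
  \[
    T\Sigma^kC\cong TP(\Z)\oplus\Sigma^\sigma T^2P(\sqrt2\,\Z+\tfrac12)
    \xrightarrow{\ \id\oplus\eta_\sigma\ }E
  \]
  is an $r$-isomorphism. Together with the exact triangle
  $\Sigma^kC\to0\to T\Sigma^kC\to T\Sigma^kC$, it is an $r$-model of
  $\Delta_2$. Hence $\bar w(\Delta_1)=\bar w(\Delta_2)=0$.

  Suppose that $\bar w(\Delta_3)=\bar w(\Delta_4)=0$ for some $F$. For
  every $r\in(0,\frac1{10}]$, the $r$-models of $\Delta_3$ and
  $\Delta_4$ provide numbers $b=b(r)$, $a=a(r)$ and $t\in[0,r]$, an
  exact triangle $F\to E'\to\Sigma^aT^2A\to TF$ in $\C_0$, and
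  $r$-isomorphisms
  \[
    \Sigma^bTB\to F,\qquad E'\to\Sigma^{-t}E.
  \]

  {\em Step 1: $b(r)$ is bounded.} By \eqref{eq:lives2}, $F$ lives on
  $[b,b+\frac12]$, and
  \begin{equation}\label{eq:F}
    F\text{ lives on }[y,z]\text{ with }z-y\ge r\ \Longrightarrow\
    z\in[b,b+1).
  \end{equation}
  Applying \eqref{eq:F} for $r=\frac1{10}$ to the interval
  $[b(r),b(r)+\frac12]$ gives $|b(r)-b(\frac1{10})|\le\frac12$.

  {\em Step 2: if $E$ has a bar starting at $x$, then either
  $|x-b|\le1$, or $\Sigma^aT^2A$ has a bar of the same degree starting
  within $3r$ of $x$.} Indeed, $\Sigma^{-t}E$ lives on $[x,x+1-2r]$,
  so $E'$ lives on $[x+r,x+1-2r]$ by \eqref{eq:lives2}. By
  \eqref{eq:lives}, either $F$ lives on $[x+1-3r,x+1-2r]$, or
  $\Sigma^aT^2A$ lives on $[x+r,x+1-3r]$. The first case gives
  $|x-b|\le1$ by \eqref{eq:F}, and the second gives the required bar.

  {\em Step 3: the contradiction.} The bars of $\Sigma^aT^2A$ start at
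  $a+(\Z\setminus\{0\})$ in degree $-1$ and at $a+\sqrt2\,\Z$ in
  degree $-2$. Apply Step 2 to bars of $E$ far from $b$, in each of
  these degrees. We find that $a$ lies within $3r$ of an integer $n$,
  and within $3r$ of $\sqrt2\,\Z+\frac12$. Now apply Step 2 to the bar
  of $E$ of degree $-1$ that starts at $n$. All points of
  $a+(\Z\setminus\{0\})$ are at distance at least $1-3r>3r$ from $n$,
  so $|n-b|\le1$. By Step 1, $a(r)$ is therefore bounded. A limit
  point of $a(r)$ as $r\to0$ belongs to both $\Z$ and
  $\sqrt2\,\Z+\frac12$, but these sets are disjoint.
\end{proof}

\end{document}
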